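# Sums of two rational cubes via elliptic units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpöge, Bhargava and Shnidman showed that the sums of two rational cubes have lower density at least $2/21$ in the integers, and that their complement has lower density at least $1/6$. We give a shorter and more elementary proof, which also raises the first constant to $10/91$.

Both bounds come from one statement: the $2$-Selmer group vanishes for at least a sixth of the curves in a cubic twist family. This needs only an upper bound for a count of orbits on a quadric in five variables. We then show that, under congruence conditions at $2$ and $3$, the curve $x^3+y^3=n$ has rank one whenever an explicit companion curve has trivial $2$-Selmer group. The point is a trace of a CM point, and Dedekind's class number formula for pure cubic fields shows that it has infinite order. No $p$-converse theorem and no Iwasawa theory is used.

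## 1. Introduction

The equation $x^3+y^3=n$ has been studied since Fermat and Euler. It has rational solutions for $n=1,2,6,7,8,9,12,13$ and none for $n=3,4,5,10,11,14$, although it is always soluble in every completion of $\mathbb Q$. Each outcome is expected to occur half of the time.

Alpöge, Bhargava and Shnidman [ABS] proved that each outcome occurs with positive lower density, settling a conjecture of Davenport. Their proof has two large components. The first is an exact evaluation of the average size of the $2$-Selmer group. The second is a $2$-converse theorem of Burungale and Skinner, which rests on cases of Kato's main conjecture and of a conjecture of Perrin-Riou.

In this paper we replace the first component by a short upper bound, and the second by an argument from classical complex multiplication.

### 1.1. Main results

We reprove the main theorem of [ABS].

**Theorem 1.1.** *The set of integers that are sums of two rational cubes has positive lower density, and so does its complement.*

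In quantitative form, we show that

$$\liminf_{X\to\infty}\frac{\#\{|n|<X:\ n\text{ is a sum of two rational cubes}\}}{2X}\ \ge\ \frac{10}{91}\ >\ \frac2{21},\tag{1.1}$$

$$\liminf_{X\to\infty}\frac{\#\{|n|<X:\ n\text{ is not a sum of two rational cubes}\}}{2X}\ \ge\ \frac16.\tag{1.2}$$

The curves that we exhibit for (1.1) have rank exactly $1$, and those for (1.2) have rank $0$.

Theorem 1.1 follows from two results. The first is statistical, and is essentially the rank $0$ part of [ABS, Theorem 1.3].

**Theorem 1.2.** *Fix an integer $D\ne0$ and $k\in\{2,4\}$, and let $E_m:y^2=x^3+D^3m^k$. Let $\Sigma$ be a set of positive integers, membership in which depends only on the valuations $v_p(m)$ for $p\mid 6D$ and on $\pm m/3^{v_3(m)} \bmod 9$. Then the set of $m\in\Sigma$ with $\mathrm{Sel}_2(E_m)=0$ has lower density at least one sixth of the density of $\Sigma$.*

The second result turns the vanishing of a Selmer group into a rational point. Put
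$$A_m:\ y^2=x^3+m^2,$$
so that $x^3+y^3=n$ is $3$-isogenous to $A_{4n}$. Call a positive integer $m$ *admissible* if it is not a cube in $\mathbb Q_3$ and $v_2(m)\not\equiv1\pmod 3$. For admissible $m$, define the *companion* of $A_m$ by
$$B_m:\ \begin{cases}y^2=x^3+m^4&\text{if }v_2(m)\equiv0\pmod 3,\\ y^2=x^3-m^4&\text{if }v_2(m)\equiv2\pmod 3.\end{cases}$$

**Theorem 1.3.** *If $m$ is admissible and $\mathrm{Sel}_2(B_m)=0$, then $A_m(\mathbb Q)$ has rank $1$.*

### 1.2. Variations and related results

The same two theorems apply to squares, and recover [ABS, Theorem 1.2].

**Theorem 1.4.** *The integers $n$ for which $n^2$ is a sum of two rational cubes have lower density at least $25/273$. Those for which it is not have lower density at least $1/6$.*

In this variation the first constant is slightly below the $2/21=26/273$ obtained in [ABS]. We do not reprove their exact Selmer averages, their rank $1$ results in other twist families, or their results on abelian surfaces.

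Larger constants are available by harder methods. Koymans and Smith [KS] found the distribution of $3$-Selmer groups in cubic twist families using a trilinear large sieve. They obtain $0.3195$ in (1.2), and $0.4792$ in (1.1) assuming a $3$-converse theorem. A converse theorem at every prime has since been announced by OpenAI [OA]; see Burungale and Tian [BT] for an account. That route to (1.1), like the one in [ABS], passes through a $p$-converse theorem.

The closest precedent for Theorem 1.3 is due to Karighattam [Ka]. He expressed the norm of $x+1$ at a CM point of the modular curve $y^2=x^3+1$ through the class number and fundamental unit of a pure cubic field. He deduced that certain curves $y^2=x^3+a/b$, with $a,b$ squarefree and prime to $6$, have rank $1$ when that class number is odd. Sections 6.2 and 6.3 below use the same idea, for a different family of twists. CM points on this modular curve were applied to cube sums earlier by Satgé [Sa] and by Cai, Shu and Tian [CST]. The link between $2$-descent on these curves and class groups of pure cubic fields goes back to Cassels [Ca].

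As far as we know, the genus two construction of §6.4 and the deduction of (1.1) from a rank $0$ statement are new.

## 2. Sketch of the proofs of Theorems 1.1–1.3

**1. Parametrization of $2$-Selmer elements.** Following Bhargava and Gross [BG], we represent elements of $\mathrm{Sel}_2(E_m)$ by self-adjoint $3\times3$ matrices $T$ with $T^3=m$. These form a quadric in five variables, isomorphic to the quadric of binary quartic forms with $I=0$ studied by Ruth [Ru] and Alpöge [Al]. Shnidman and Siad [SS] remark that this representation is the natural one for pure cubic fields. It replaces the pairs of binary cubic forms and the theta groups of [ABS] by linear algebra.

**2. Counting orbits.** We average over fundamental domains as in Bhargava–Shankar [BS], working adelically as in Poonen's exposition [Po]. As in [ABS], local densities on the quadric are rewritten in terms of Haar measure. An elementary lemma bounds the number of points uniformly in the cusp. By Fatou's lemma, it then suffices to count points in dilates of a fixed region, with no error term.

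Only an upper bound is needed. So we can dispense with the delta method in skew boxes, the Selberg sieve for reducible points, and the geometric sieve for quadrics.

**3. Root numbers.** The count shows that $\mathrm{Sel}_2(E_m)$ has at most $2$ nonzero elements on average, even when the root number is fixed. Half of the curves have root number $+1$, and then a nonzero Selmer group has at least $3$ nonzero elements. This gives Theorem 1.2. The step is taken from [ABS], except that a symmetry replaces the root number formulas at $2$ and $3$.

**4. Rational points.** If $\mathrm{Sel}_2(B_m)=0$, then the class number $h$ of $\mathbb Q(\sqrt[3]m)$ is odd. We write down a CM point on $y^2=x^3+1$ or on $y^2=x^6-1$, and apply a $2$-descent map to its trace. The result is essentially the $h$-th power of the fundamental unit, so the trace has infinite order. It therefore gives a point of infinite order on $A_m$ or on $B_m$, and $B_m$ has none.

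The one deep theorem that we quote is the $2$-parity theorem [Mo], which [ABS] also use. No result of [ABS] is used.

## 3. Self-adjoint operators and $2$-Selmer elements in cubic twist families

Throughout §§3–5, the integers $D,k$ and the curves $E_m$ are as in Theorem 1.2.

### 3.1. Parametrization over a field

Let $F$ be a field of characteristic $0$. Give $F^3$ the form $\langle u,v\rangle=u_1v_3+u_2v_2+u_3v_1$, of determinant $-1$. Its special orthogonal group $G$ is isomorphic to $\mathrm{PGL}_2$. It acts by conjugation, written $g\cdot T$, on the space $V$ of self-adjoint operators of trace zero,
$$T=\begin{pmatrix}c&d&e\\ b&-2c&d\\ a&b&c\end{pmatrix}.$$
Let $Y\subset V$ be the zero set of the invariant quadratic form
$$Q(T)=\tfrac12\operatorname{tr}T^2=ae+2bd+3c^2.$$
An element of $Y$ of determinant $m$ has characteristic polynomial $x^3-m$.

For $m\in F^\times$, put $L_F=F[\theta]/(\theta^3-m)$, and let $\ell:L_F\to F$ be the coefficient of $\theta^2$. For $\delta\in L_F^\times$, the form $\ell(\delta zz')$ has determinant $-N(\delta)$ in the basis $1,\theta,\theta^2$. We call $\delta$ *isotropic* if this form is isotropic.

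**Lemma 3.1.** *The $G(F)$-orbits of determinant $m$ in $Y(F)$ correspond bijectively to the isotropic classes of square norm in $L_F^\times/L_F^{\times2}$. Each stabilizer is $\{z\in L_F:z^2=1,\ Nz=1\}$, which has order $\#E_m[2](F)$.*

*Proof.* Since $x^3-m$ is separable, $T$ makes $F^3$ a free $L_F$-module on some generator $v$. Since $T$ is self-adjoint, $\langle zv,z'v\rangle=\ell(\delta zz')$ for a unique $\delta$. Comparing determinants shows that $N(\delta)$ is a nonzero square. Changing $v$ multiplies $\delta$ by the square of an arbitrary unit. Thus two operators have the same class exactly when they are conjugate under the orthogonal group, which is $\pm G(F)$.

Conversely, an isotropic ternary form of determinant $-1$ modulo squares is isometric to $F^3$, and multiplication by $\theta$ then defines $T$. Finally, the centralizer of $T$ is $L_F$, and $z\in L_F$ is an isometry exactly when $z^2=1$. $\square$

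Call $T\in Y(\mathbb Q)$ *irreducible* if $\det T$ is not a cube and its class $\delta$ is nontrivial. Such a $T$ has trivial stabilizer in $G(\mathbb Q)$.

**Lemma 3.2.** *If $T$ is irreducible, then $a\neq0$.*

*Proof.* As $L_{\mathbb Q}$ is a field, we may take $v=(1,0,0)$. Then $\ell(\delta)=\langle v,v\rangle=0$ and $\ell(\delta\theta)=\langle Tv,v\rangle=a$. If $a=0$, then $\delta\in\mathbb Q^\times$. Its norm $\delta^3$ is a square, so $\delta$ is a square. $\square$

### 3.2. Parametrization over local and global fields

We recall the standard description of $2$-descent [BK]. The group $H^1(F,E_m[2])$ is the group of classes of square norm in $L_F^\times/L_F^{\times2}$. The Kummer map sends a point $(x,y)$ with $y\ne0$ to $x+D\theta^k$. Over $\mathbb Q_p$ its image has order
$$|2|_p^{-1}\,\#E_m[2](\mathbb Q_p).\tag{3.1}$$
If $p\nmid 6Dm$, the image consists of all unit classes of square norm. Over $\mathbb R$ we have $L_{\mathbb R}=\mathbb R\times\mathbb C$, so only the trivial class has square norm.

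**Lemma 3.3.** *Let $m\in\mathbb Z_p$ be nonzero.*

*(a) Every class in the Kummer image of $E_m(\mathbb Q_p)$ is isotropic. We call the corresponding orbits* soluble.

*(b) For $r\in\mathbb Z_p^\times$, the map $T\mapsto rT$ is a bijection from the soluble orbits of determinant $m$ to those of determinant $mr^3$.*

*(c) If $p\nmid6D$ and $v_p(m)\le1$, then every soluble orbit of determinant $m$ meets $V(\mathbb Z_p)$.*

*Proof.* (a) Every coset of $2E_m(\mathbb Q_p)$ is infinite, so it contains an affine point with $y\neq0$. We have $\ell((x+D\theta^k)z^2)=0$ for $z=1$ if $k=4$, and for $z=\theta^2$ if $k=2$.

(b) Use $r\theta$ as the cube root of $mr^3$. The map $(x,y)\mapsto(r^kx,r^{3k/2}y)$ is an isomorphism $E_m\to E_{mr^3}$, and it multiplies Kummer classes by the square $r^k$. Replacing $T$ by $rT$ multiplies $\delta$ by the square $r^2$.

(c) We may take $\delta\in\mathbb Z_p[\theta]^\times$. For $p\nmid m$ this was recalled above. If $v_p(m)=1$, then $L_{\mathbb Q_p}$ is a totally ramified cubic field. All its square classes then come from $\mathbb Q_p$, so a class of square norm is trivial.

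Now $\mathbb Z_p[\theta]$ is a $\theta$-stable unimodular lattice for $\ell(\delta zz')$. For odd $p$, unimodular lattices are classified by rank and determinant, so this one is isometric to $\mathbb Z_p^3$. $\square$

By part (a) and the Hasse–Minkowski theorem, Selmer classes are isotropic over $\mathbb Q$. Lemma 3.1 then gives the following.

**Corollary 3.4.** *If the integer $m$ is not a cube, then the nonzero elements of $\mathrm{Sel}_2(E_m)$ give distinct irreducible $G(\mathbb Q)$-orbits of determinant $m$, each soluble at every prime.*

## 4. An upper bound for the number of orbits on the invariant quadric

Let $dy$ be the $G$-invariant Leray measure on $Y(\mathbb Q_v)$, which equals $da\,db\,dc\,dd/|a|_v$ where $a\ne0$. Let $dg$ be the Tamagawa measure on $G(\mathbb A)$. The volume of $G(\mathbb Q)\backslash G(\mathbb A)$ is $2$ [We].

A *test function* is a product $\Phi=\prod_v\Phi_v=\Phi_\infty\Phi_{\rm fin}$ on $V(\mathbb A)$ of the following kind. The factor $\Phi_\infty$ is smooth with compact support in $V(\mathbb R)\setminus\{0\}$. Each $\Phi_p$ is locally constant with compact support, and is the indicator function of $V(\mathbb Z_p)$ for almost all $p$. Write $\Phi^\lambda(T)=\Phi_\infty(T/\lambda)\Phi_{\rm fin}(T)$.

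The goal of this section is the following bound.

**Theorem 4.1.** *For every test function $\Phi\ge0$,*
$$\limsup_{\lambda\to\infty}\ \lambda^{-3}\sum_{T}\int_{G(\mathbb A)}\Phi^\lambda(g^{-1}\cdot T)\,dg\ \le\ 2\prod_v\int_{Y(\mathbb Q_v)}\Phi_v\,dy,$$
*where $T$ runs over representatives of the irreducible $G(\mathbb Q)$-orbits in $Y(\mathbb Q)$.*

### 4.1. The cusp

**Lemma 4.2.** *Uniformly for $\lambda,t\ge1$, the equation $ae+2bd+3c^2=0$ has $O(\lambda^3)$ integer solutions with*
$$0<|a|\le\lambda t^{-2},\quad|b|\le\lambda t^{-1},\quad|c|\le\lambda,\quad|d|\le\lambda t,\quad|e|\le\lambda t^2.$$

*Proof.* Fix $g=\gcd(a,2b)\le\lambda$ and write $a=ga'$, $2b=gb'$. Since $g\mid3c^2$, the integer $c$ is a multiple of a fixed integer that is at least $\sqrt{g/3}$. This leaves $O(\lambda g^{-1/2})$ values of $c$.

Put $s=\max(|a'|,|b'|/t)$, so that $1\le s\le2\lambda/(gt^2)$. Given $a,b,c$, the solutions $(d,e)$ differ by multiples of $(a',-b')$, so there are $O(\lambda t/s)$ of them. For $Z\ge1$ there are $O(Z^2t)$ pairs $(a',b')$ with $s\le Z$. Summing dyadically gives $\sum_{a',b'}1/s\ll\lambda/(gt)$. The total is therefore
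$$\ll\sum_g\lambda g^{-1/2}\cdot\lambda t\cdot\frac{\lambda}{gt}\ll\lambda^3.\qquad\square$$

### 4.2. The main body

The next lemma is the classical Hardy–Littlewood asymptotic in five variables. It has a short direct proof here because $Q$ is linear in $e$.

**Lemma 4.3.** *For every test function $\Phi$,*
$$\lim_{\lambda\to\infty}\lambda^{-3}\sum_{T\in Y(\mathbb Q)}\Phi^\lambda(T)=\prod_v\int_{Y(\mathbb Q_v)}\Phi_v\,dy.$$

*Proof.* Write $x=(b,c,d)$, $q(x)=2bd+3c^2$ and $\mathbf e(\alpha)=\exp(2\pi i\alpha)$. Both sides are linear in $\Phi$ and invariant under $G(\mathbb Q)\times\mathbb Q^\times$. Every nonzero real $T$ has a $G(\mathbb Q)$-translate with $a\ne0$. By a partition of unity we may therefore assume that $\Phi_\infty$ is supported where $a\ne0$. After scaling and decomposing, we may also assume that $\Phi_{\rm fin}$ is the indicator function of an integral class $(a_0,x_0,e_0)$ modulo some $M$. Implied constants may depend on $\Phi$.

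The function $W(a,x)=\Phi_\infty(a,x,-q(x)/a)$ is smooth with compact support. For fixed $a\equiv a_0\pmod M$, we must sum $W(a/\lambda,x/\lambda)$ over those $x\equiv x_0\pmod M$ with $aM\mid q(x)+ae_0$. Poisson summation in $x$ gives
$$\lambda^{-3}\sum_T\Phi^\lambda(T)=\sum_{a\equiv a_0}\ \sum_{\nu\in\mathbb Z^3}C_a(\nu)\,\widehat W\!\left(\frac a\lambda,\frac{\lambda\nu}{aM}\right),$$
where $\widehat W$ is the Fourier transform in $x$, and
$$C_a(\nu)=\operatorname*{avg}_{j\bmod aM}\ \operatorname*{avg}_{x\bmod aM}\ \mathbf 1_{x\equiv x_0\,(M)}\ \mathbf e\!\left(\frac{j(q(x)+ae_0)+\nu\cdot x}{aM}\right).$$

Let $g=\gcd(j,aM)$. The inner average is a nondegenerate quadratic Gauss sum in three variables, so it is $O((g/|a|)^{3/2})$. Translating $x$ by multiples of $aM^2/g$ shows that it vanishes unless $g\mid M\nu$. Hence $C_a(\nu)\ll(|\nu|/|a|)^{3/2}$ for $\nu\ne0$. Since $|a|\asymp\lambda$ and $\widehat W$ decays rapidly, the terms with $\nu\ne0$ contribute $O(\lambda^{-1/2})$.

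For the remaining terms, put
$$\gamma_\alpha(a)=\operatorname*{avg}_{x,e}\ \Phi_{\rm fin}(a,x,e)\,\mathbf e(\alpha Q(a,x,e))\qquad(\alpha\in\mathbb Q/\mathbb Z).$$
If $\alpha$ has denominator $r$, then $\gamma_\alpha$ is periodic in $a$, is $O(r^{-3/2})$, and vanishes unless $r\mid aM$. Averaging over $e$ first shows that $|a|C_a(0)=\sum_\alpha\gamma_\alpha(a)$ for $a\equiv a_0$. So the terms with $\nu=0$ contribute
$$\sum_\alpha\sum_{a\neq0}|a|^{-1}\gamma_\alpha(a)\,\widehat W(a/\lambda,0).$$
The inner sum is $O(r^{-5/2})$ uniformly in $\lambda$, and there are at most $r$ values of $\alpha$ with denominator $r$. We may thus let $\lambda\to\infty$ term by term. The limit is
$$\int W(a,x)\,\frac{da\,dx}{|a|}\ \cdot\ \sum_\alpha\int_{V(\widehat{\mathbb Z})}\Phi_{\rm fin}\,\mathbf e(\alpha Q).$$
The first factor is $\int\Phi_\infty\,dy$. The second is an absolutely convergent Euler product, whose factor at $p$ is $\lim_{i\to\infty}p^i\int_{p^i\mid Q}\Phi_p=\int\Phi_p\,dy$. $\square$

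### 4.3. Proof of the counting theorem

*Proof of Theorem 4.1.* Irreducible elements have trivial stabilizers. The quantity to be bounded therefore unfolds to
$$\int_{G(\mathbb Q)\backslash G(\mathbb A)}N_\lambda(g)\,dg,\qquad N_\lambda(g)=\lambda^{-3}\sum_{T\text{ irreducible}}\Phi^\lambda(g^{-1}\cdot T).$$

Let $a_t=\operatorname{diag}(t,1,t^{-1})\in G(\mathbb R)$. The usual fundamental domain for $\mathrm{PGL}_2(\mathbb Z)$ shows that $G(\mathbb A)=G(\mathbb Q)\{a_t:t\ge1\}\Omega$ for a compact set $\Omega\subset G(\mathbb A)$. The element $a_t$ scales $a,b,c,d,e$ by $t^{-2},t^{-1},1,t,t^2$.

For $g\in a_t\Omega$, the $T$ contributing to $N_\lambda(g)$ thus have a bounded common denominator, and lie in a box as in Lemma 4.2 with $O(\lambda)$ in place of $\lambda$. They have $a\neq0$ by Lemma 3.2. So $N_\lambda(g)$ is bounded independently of $g$ and $\lambda\ge1$.

For fixed $g$, the translate of $\Phi$ by $g$ is a test function with the same integrals. Lemma 4.3 therefore gives $\limsup_\lambda N_\lambda(g)\le\prod_v\int\Phi_v\,dy$. The quotient has volume $2$, and the reverse Fatou lemma finishes the proof. $\square$

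### 4.4. A change of variables

Fix $T_1\in Y(\mathbb Q)$ of determinant $1$, and consider the étale map $G\times\mathbb G_m\to Y$ given by $(g,r)\mapsto r(g\cdot T_1)$. The pullback of the Leray form is $G$-invariant and homogeneous of degree $3$ in $r$. It therefore equals $\omega_G\wedge d(r^3)$ for a nonzero invariant form $\omega_G$ on $G$ defined over $\mathbb Q$. We use $\omega_G$ to define the local factors of $dg$.

Over an algebraically closed field, every element of $Y$ of nonzero determinant is in the image of this map, and $\omega_G$ is bi-invariant. So the identity $dy=dg\,dm$, with $m=\det T$, holds near every such element. Hence, for each place $v$,
$$\int_{Y(\mathbb Q_v)}\Phi_v\,dy=\int_{m\in\mathbb Q_v}\ \sum_{T}\frac1{\#E_m[2](\mathbb Q_v)}\int_{G(\mathbb Q_v)}\Phi_v(g^{-1}\cdot T)\,dg\ dm,\tag{4.1}$$
where $T$ runs over the $G(\mathbb Q_v)$-orbits of determinant $m$. We call the inner integral the *orbital integral* of $\Phi_v$ at $T$.

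## 5. One sixth of the curves in a cubic twist family have trivial $2$-Selmer group

Let $S$ be a finite set of primes containing those dividing $6D$. A *cell* is an arithmetic progression
$$\mathcal C=\{m\in\mathbb Z_{>0}:\ m\in m_p(1+p^2\mathbb Z_p)\text{ for all }p\in S\},$$
where the $m_p\in\mathbb Z_p$ are nonzero. The cells partition the positive integers, and their densities $\mu(\mathcal C)$ sum to $1$.

Let $\mathcal C'$ be the set of non-cubes in $\mathcal C$ not divisible by $p^2$ for any $p\notin S$. By the elementary squarefree sieve, $\mathcal C'$ has density $\rho_S\,\mu(\mathcal C)$, where $\rho_S=\prod_{p\notin S}(1-p^{-2})$. We also put
$$\kappa_S=\prod_{p\notin S}\frac{\operatorname{vol}Y(\mathbb Z_p)}{\operatorname{vol}G(\mathbb Z_p)}.$$
For large $p$ the two volumes are $(1-p^{-4})/(1-p^{-3})$ and $1-p^{-2}$. So $\rho_S$ and $\kappa_S$ both tend to $1$ as $S$ grows.

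### 5.1. The average size of the $2$-Selmer group

**Proposition 5.1.** *For every cell $\mathcal C$ and every smooth $\psi\ge0$ with compact support in $(0,\infty)$,*
$$\limsup_{X\to\infty}\frac1X\sum_{m\in\mathcal C'}\psi(m/X)\bigl(\#\mathrm{Sel}_2(E_m)-1\bigr)\le2\kappa_S\,\mu(\mathcal C)\int\psi.$$

*Proof.* We build a test function. It is enough to define its factors on $Y\setminus\{0\}$, since they can then be extended to $V$.

For $p\in S$, let $R_p=1+p^2\mathbb Z_p$ if $p\ne3$, and let $R_3=1+3\mathbb Z_3$. Cubing maps $R_p$ bijectively onto $1+p^2\mathbb Z_p$. On each soluble orbit of determinant $m_p$, choose a locally constant $\Phi_p\ge0$ with compact support and orbital integral $1$. Extend it by $\Phi_p(rT)=\Phi_p(T)$ for $r\in R_p$, and by zero elsewhere.

By Lemma 3.3(b), the orbital integral of $\Phi_p$ is $1$ on the soluble orbits with determinant in $m_p(1+p^2\mathbb Z_p)$, and $0$ on all other orbits. By (3.1) and (4.1),
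$$\prod_{p\in S}\int\Phi_p\,dy=\mu(\mathcal C)\prod_{p\in S}|2|_p^{-1}=2\mu(\mathcal C).$$

Over $\mathbb R$ there is one orbit of each nonzero determinant, with stabilizer of order $2$. Choose a smooth $\beta\ge0$ on the orbit of determinant $1$, with compact support and orbital integral $1$. Put $\Phi_\infty(rT)=\psi(r^3)\beta(T)$ for $r>0$, and $\Phi_\infty=0$ elsewhere. Then $\int\Phi_\infty\,dy=\frac12\int\psi$. For $p\notin S$, let $\Phi_p$ be the indicator function of $V(\mathbb Z_p)$.

Take $\lambda=X^{1/3}$. By Corollary 3.4 and Lemma 3.3(c), each nonzero element of $\mathrm{Sel}_2(E_m)$ with $m\in\mathcal C'$ gives an irreducible orbit $T$ with
$$\int_{G(\mathbb A)}\Phi^\lambda(g^{-1}\cdot T)\,dg\ \ge\ \psi(m/X)\prod_{p\notin S}\operatorname{vol}G(\mathbb Z_p).$$
Theorem 4.1 now gives the bound $2\cdot2\mu(\mathcal C)\cdot\frac12\int\psi\cdot\kappa_S$. $\square$

### 5.2. Root numbers

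We use two published results.

* *The $2$-parity theorem* [Mo]. If $E/\mathbb Q$ has $E[2](\mathbb Q)=0$, then $(-1)^{\dim\mathrm{Sel}_2(E)}$ equals the root number $w(E)=-\prod_pw_p(E)$.
* *Local root numbers* [Ro, Proposition 2]. The sign $w_p(E)$ depends only on $E/\mathbb Q_p$, and is $1$ at primes of good reduction. If $p\ge5$, the reduction is potentially good, and the minimal discriminant has valuation $4$ or $8$, then $w_p(E)=\left(\frac{-3}p\right)$.

**Lemma 5.2.** *The root number $w(E_m)$ is constant on each $\mathcal C'$. It changes sign when the parameter $m_3$ of the cell is replaced by $-m_3$.*

*Proof.* Let $m\in\mathcal C'$. For $p\in S$ we have $E_m\cong E_{m_p}=E_{-m_p}$ over $\mathbb Q_p$, because $k$ is even. Write $m=s_0s$, where $s_0=\prod_{p\in S}p^{v_p(m_p)}$ and $s$ is squarefree and prime to $S$. The primes outside $S$ contribute
$$\prod_{p\mid s}\left(\frac{-3}p\right)\equiv s\equiv m_3/s_0\pmod 3.$$
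This proves both assertions. $\square$

*Proof of Theorem 1.2.* Let $\mathcal C$ be a cell with root number $+1$. For $m\in\mathcal C'$, the group $\mathrm{Sel}_2(E_m)$ has even dimension, so it is zero or has at least $3$ nonzero elements.

Apply Proposition 5.1 with $\psi$ approximating the indicator function of $[\epsilon,1]$ from above, and let $\epsilon\to0$. The $m\in\mathcal C'$ with $\mathrm{Sel}_2(E_m)\ne0$ then have upper density at most $\frac23\kappa_S\mu(\mathcal C)$. So those with $\mathrm{Sel}_2(E_m)=0$ have lower density at least $(\rho_S-\frac23\kappa_S)\mu(\mathcal C)$.

The set $\Sigma$ is a union of cells, and this collection of cells is stable under the density-preserving involution $m_3\mapsto-m_3$. By Lemma 5.2, the cells with root number $+1$ account for half of the density $\mu(\Sigma)$. Summing over larger and larger finite sets of them gives the lower density $\frac12(\rho_S-\frac23\kappa_S)\mu(\Sigma)$. As $S$ grows, this tends to $\mu(\Sigma)/6$. $\square$

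## 6. An odd class number produces a point of infinite order

This section is independent of §§3–5. We prove the following.

**Theorem 6.1.** *If $m$ is admissible and $\mathbb Q(\sqrt[3]m)$ has odd class number, then $A_m(\mathbb Q)$ or $B_m(\mathbb Q)$ is infinite.*

The statement depends only on $m$ modulo cubes, so we take $m$ cubefree. Then $m\not\equiv\pm1\pmod9$, and $m$ is odd or four times an odd number. Let $\theta$ be the real cube root of $m$, let $\omega=e^{2\pi i/3}$, and put
$$L=\mathbb Q(\theta),\qquad K=\mathbb Q(\omega),\qquad F=K(\theta).$$
Let $h$ be the class number of $L$ and $\varepsilon>1$ its fundamental unit. Let $\chi$ be a nontrivial character of $\mathrm{Gal}(F/K)$.

A curve $y^2=x^3+c$ over $\mathbb Q$ is isogenous to its quadratic twist by $-3$, so its rank over $K$ is twice its rank over $\mathbb Q$. It therefore suffices to show that $A_m(K)$ or $B_m(K)$ is infinite.

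### 6.1. Eta quotients at CM points

For $\tau\in K$ in the upper half-plane, put $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$. The *conductor* of $\tau$ is that of the order $\mathrm{End}(\Lambda_\tau)$. Let $\tau_0=(\omega-1)/3$. For coprime positive integers $a,b$, the point $a\tau_0/b$ is a root of $3b^2\tau^2+3ab\tau+a^2$. Hence
$$a\tau_0/b\ \text{ has conductor }\ ab/\gcd(3,a).\tag{6.1}$$

Let $H_c$ be the ring class field of $K$ of conductor $c$. It is unramified over $K$ outside $c$, and $[H_{2c}:H_c]=3$ for odd $c>1$. The group $\mathrm{Gal}(H_c/K)$ acts on homothety classes of lattices of conductor dividing $c$, by $j(\sigma\Lambda)=\sigma j(\Lambda)$. The action is simply transitive on the classes of conductor exactly $c$. The real number
$$\mathcal H(\Lambda_\tau)=\log\bigl((\operatorname{Im}\tau)^{1/2}|\eta(\tau)|^2\bigr)$$
depends only on the homothety class.

We need three classical results.

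**Dedekind's formula** [De]. For cubefree $n>1$, the field $K(\sqrt[3]n)$ lies in $H_c$ exactly when $c$ is divisible by $\operatorname{rad}(n)$ if $n\equiv\pm1\pmod9$, and by $3\operatorname{rad}(n)$ otherwise. Here $\operatorname{rad}(n)=\prod_{p\mid n}p$. Thus $F$ has conductor $f=3\operatorname{rad}(m)$, and the primes dividing $f$ are totally ramified in $F/K$. Moreover,
$$\sum_{\sigma\in\mathrm{Gal}(H_f/K)}\chi(\sigma)\,\mathcal H(\sigma\Lambda_{f\omega})=-h\log\varepsilon.\tag{6.2}$$
This is Kronecker's limit formula applied to $\zeta_L(s)=\zeta(s)L(s,\chi)$.

The normalization of (6.2) matters to us, so we record a check. For $\mathbb Q(\sqrt[3]2)$ the three values of $e^{\mathcal H}$ are approximately $0.15006$, $0.57732$, $0.57732$. The ratio is $3.847$, in agreement with $h=1$ and $\varepsilon=1+\sqrt[3]2+\sqrt[3]4$.

**Rationality of eta quotients.** Let $\varphi(z)=\prod_{d\mid M}\eta(dz)^{a_d}$ with $\sum a_d=0$, and suppose that
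$$\sum d\,a_d\equiv\sum (M/d)\,a_d\equiv0\pmod{24},\qquad\prod d^{a_d}\in\mathbb Q^{\times2}.\tag{6.3}$$
Then $\varphi$ is a modular function for $\Gamma_0(M)$ [Ne]. It has a rational $q$-expansion, so it is a function on $X_0(M)$ defined over $\mathbb Q$.

If the conductors of $z$ and $Mz$ divide $c$, then the point $z\in X_0(M)$ is defined over $H_c$, by the main theorem of complex multiplication [Sh, Theorem 5.4]. Hence $\varphi(z)\in H_c$. The conjugate of this point by $\sigma\in\mathrm{Gal}(H_c/K)$ is a point $z'$ with $j(dz')=\sigma j(dz)$ for all $d\mid M$. Therefore
$$\log|\sigma\varphi(z)|=\tfrac12\sum_da_d\,\mathcal H(\sigma\Lambda_{dz})-\tfrac14\sum_da_d\log d.\tag{6.4}$$

**Ramanujan's identities** [Be, Chapter 20, Entry 1]. Put
$$r(\tau)=\frac{\eta(2\tau)\eta(3\tau)^3}{\eta(\tau)\eta(6\tau)^3},\qquad s(\tau)=\frac{\eta(2\tau)^4\eta(3\tau)^2}{\eta(\tau)^2\eta(6\tau)^4},\qquad t(\tau)=\frac{\eta(\tau)^{12}}{\eta(3\tau)^{12}},$$
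so that $1/r$ is the cubic continued fraction. Then
$$s^2=r^3+1,\qquad r+1=\frac{\eta(2\tau/3)^2\eta(3\tau)}{\eta(\tau/3)\eta(6\tau)^2},\tag{6.5}$$
$$t+27=\frac{(r^3+4)^3}{r^6}=\left(3+\frac{\eta(\tau/3)^3}{\eta(3\tau)^3}\right)^3.\tag{6.6}$$

At a CM point, $t^2=\Delta(\tau)/\Delta(3\tau)$ is an algebraic integer dividing $3^{12}$ [La, Chapter 12, §2]. By (6.6), $r^3$ is a root of the monic polynomial $(Z+4)^3-(t+27)Z^2$. This polynomial takes the values $64$ at $Z=0$ and $-t$ at $Z=-1$. Since $r+1$ divides $r^3+1$, we conclude that at CM points
$$r\text{ is a unit outside }2,\qquad r+1\text{ is a unit outside }3.\tag{6.7}$$

We will use five eta quotients. The table verifies (6.3) for each of them; in the last row $N$ is odd.

| $\varphi(z)$ | $M$ | $\sum d\,a_d$ | $\sum(M/d)a_d$ | $\prod d^{a_d}$ |
|---|---|---|---|---|
| $r(6z)+1$ | $36$ | $-48$ | $0$ | $3^{-2}$ |
| $s(6z)$ | $36$ | $-72$ | $0$ | $3^{-2}$ |
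| $r(z)^3$ | $6$ | $-24$ | $0$ | $2^{-6}$ |
| $(\eta(z)/\eta(9z))^3$ | $9$ | $-24$ | $24$ | $3^{-6}$ |
| $(\eta(z)/\eta(3z))^3(\eta(3Nz)/\eta(Nz))^{3N}$ | $3N$ | $6(N^2-1)$ | $0$ | $3^{3(N-1)}$ |

Now fix a ring class field $H=H_c$ containing $F$. For $\alpha\in H^\times$, and for $\tau$ of conductor dividing $c$, put
$$R(\alpha)=\sum_{\sigma\in\mathrm{Gal}(H/K)}\chi(\sigma)\log|\sigma\alpha|,\qquad \mathcal S(\tau)=\sum_{\sigma\in\mathrm{Gal}(H/K)}\chi(\sigma)\,\mathcal H(\sigma\Lambda_\tau).$$
By (6.4),
$$R(\varphi(z))=\tfrac12\sum_da_d\,\mathcal S(dz).\tag{6.8}$$
If $\tau$ has conductor $c'$, then
$$\mathcal S(\tau)=\begin{cases}0&\text{if }f\nmid c',\\ -\omega^i\,[H:H_f]\,h\log\varepsilon\ \text{ for some }i&\text{if }c'=f.\end{cases}\tag{6.9}$$
The first case holds because $\chi$ is nontrivial on $\mathrm{Gal}(H/H_{c'})$, which fixes the class of $\Lambda_\tau$. The second follows from (6.2).

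### 6.2. A criterion for infinite order

**Lemma 6.2.** *Let $C/K$ be a smooth projective curve with a point $P_0\in C(K)$, and suppose that all $2$-torsion of its Jacobian $J$ is defined over $K$. Let $\phi\in K(C)^\times$ have even order at every point. Let $P\in C(H)$, and suppose that $\alpha=\phi(P)\in H^\times$ is a unit outside $f$ with*
$$R(\alpha)=-\tfrac32\,\omega^i\,h\log\varepsilon\tag{6.10}$$
*for some $i$. If $h$ is odd, then $\operatorname{Tr}_{H/F}[P-P_0]\in J(F)$ has infinite order.*

*Proof.* By Weil reciprocity, evaluating $\phi$ on divisors prime to its support defines a homomorphism $J(F)\to F^\times/F^{\times2}$. It maps $J(K)$ into the image of $K^\times$. It maps our trace to $\nu=N_{H/F}\,\alpha$, up to an element of $K^\times$.

Suppose that the trace is torsion. Its part of odd order has trivial image. Its $2$-primary part lies in $J(K)$, because $K(J[2^\infty])/K$ is a pro-$2$ extension while $[F:K]=3$. Hence $\nu\in K^\times\beta^2$ for some $\beta\in F^\times$.

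Let $\sigma\in\mathrm{Gal}(F/K)$. The ideal $(\nu)$ is supported on primes dividing $f$, and these are fixed by $\sigma$. So $\sigma\nu/\nu$ is a unit, and it is the square of the unit $\gamma=\sigma\beta/\beta$. Complex conjugation generates $\mathrm{Gal}(F/L)$, so
$$|\sigma\nu/\nu|=|\gamma|^2=N_{F/L}\,\gamma\in\varepsilon^{\mathbb Z}.$$
Therefore
$$R(\alpha)=\sum_{\sigma\in\mathrm{Gal}(F/K)}\chi(\sigma)\log|\sigma\nu/\nu|\ \in\ \mathbb Z[\omega]\log\varepsilon.$$
For odd $h$ this contradicts (6.10). $\square$

### 6.3. Odd $m$: the curve $y^2=x^3+1$

*Proof of Theorem 6.1 for odd $m$.* Take $H=H_{2f}$ and $z=\tau_0/(2f)$. By (6.1), the points $z,2z,4z$ have conductors $2f,f,2f$, and the conductors of $18z$ and $36z$ divide $2f/3$. By (6.5) and the table,
$$P=(r(6z),s(6z))\in A_1(H),\qquad A_1:\ y^2=x^3+1.$$

We apply Lemma 6.2 with $\phi=x+1$ and $P_0$ the origin. The value
$$\alpha=\phi(P)=\frac{\eta(4z)^2\eta(18z)}{\eta(2z)\eta(36z)^2}$$
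is a unit outside $3$ by (6.7). By (6.8) and (6.9), we have $R(\alpha)=\mathcal S(4z)-\frac12\mathcal S(2z)$.

We claim that $\mathcal S(4z)=\mathcal S(2z)$. If $\Lambda$ has conductor $f$, then $\Lambda/2\Lambda$ is a line over $\mathbb F_4$. The group $\mathrm{Gal}(H_{2f}/H_f)\cong\mathbb F_4^\times$ thus permutes the three sublattices $\Lambda'$ of index $2$ cyclically. The product formula for $\eta$ gives $|\eta(2\tau)\eta(\frac\tau2)\eta(\frac{\tau+1}2)|=|\eta(\tau)|^3$, and hence
$$\sum_{\Lambda'}\mathcal H(\Lambda')=3\mathcal H(\Lambda)-\tfrac12\log2.$$
Since $\Lambda_{4z}$ has index $2$ in $\Lambda_{2z}$, the claim follows on summing over the cosets of $\mathrm{Gal}(H_{2f}/H_f)$.

So $R(\alpha)=\frac12\mathcal S(2z)$, which has the form (6.10) by (6.9). By Lemma 6.2, $A_1(F)$ is infinite.

Complex multiplication makes $A_1(F)\otimes\mathbb Q$ a $K$-vector space, and it is the sum of three eigenspaces for $\mathrm{Gal}(F/K)$. The maps $(x,y)\mapsto(\theta^{2i}x,m^iy)$ identify these with $A_{m^i}(K)\otimes\mathbb Q$ for $i=0,1,2$. The first is zero, since $A_1(\mathbb Q)$ is finite by a theorem of Euler. As $A_{m^2}=B_m$, the theorem follows in this case. $\square$

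This case already suffices for Theorem 1.1. The next one is needed for the constant in (1.1).

### 6.4. Even $m$: the curve $y^2=x^6-1$

Let $m=4n$ with $n$ odd, and put $N=3\operatorname{rad}(n)$. Then $f=2N$ and $\sqrt[3]n\in H_N$. Take
$$H=H_{2N}=H_N(\theta)=H_N(\sqrt[3]4),\qquad\tau=\tau_0/N,\qquad u=r(\tau)^3,\qquad t=t(\tau).$$
The points $\tau,2\tau,3\tau,6\tau$ have conductors $N,2N,N/3,2N/3$. So $u\in H$, and (6.8) and (6.9) give
$$R(u)=\tfrac32\mathcal S(2\tau)=-\tfrac32\,\omega^i\,h\log\varepsilon.\tag{6.11}$$
In particular $u\notin H_N$, since $R$ vanishes on $H_N^\times$. Thus $H=H_N(u)$. Also $u\neq-4$, so $t\ne-27$ by (6.6).

We realize $u$ as a value of the function
$$\phi(x)=-4\,\frac{x^2-x+1}{(x+1)^2}=\frac{12}{x+x^{-1}+2}-4$$
on the genus two curve $C:y^2=x^6-1$.

**Lemma 6.3.** *There are $\xi\in H_N^\times$ and $y\in H_N$ such that $P=(\theta\xi,y)$ lies on $C$ and $\phi(P)=u$.*

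*Proof.* *Step 1: $-t/27$ is a fourth power in $H_N$.* We have $\Lambda_{3\tau_0}=\sqrt{-3}\,\Lambda_{\tau_0}$, so $t(\tau_0)^2=3^6$. Since $e^{2\pi i\tau_0}$ is negative, the product expansion shows that $t(\tau_0)=-27$.

The last eta quotient in the table has a value in $H_N$ at $\tau$, because $\tau$ and $3N\tau$ have conductors $N$ and $1$. The fourth power of this value is $t/(-27)^N$. As $N$ is odd and $27^2=(\sqrt{-3})^{12}$, there is a $w\in H_N$ with $w^4=-t/27$. Note that $w^4\ne0,1$.

*Step 2: the point.* Let
$$x^3=\frac{1+w^2}{1-w^2},\qquad y=\frac{2w}{1-w^2}.$$
Then $y^2=x^6-1\ne0$, and
$$\frac{(\phi(x)+4)^3}{\phi(x)^2}=\frac{108x^3}{(x^3+1)^2}=27(1-w^4)=t+27.$$
Since $x^6\ne1$, the three choices of $x$ give distinct values of $x+x^{-1}$, and hence of $\phi(x)$. These values are therefore all the roots of $(Z+4)^3=(t+27)Z^2$. By (6.6), exactly one choice of $x$ has $\phi(x)=u$. By this uniqueness, $H_N(x)=H_N(u)=H_N(\sqrt[3]4)$. Kummer theory gives $x^3\in4^eH_N^{\times3}$ with $e\in\{1,2\}$.

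*Step 3: $e=1$.* Let $v$ be a valuation of $H_{3N}$ above $2$, with $v(2)=1$. It takes integer values, as $2$ is unramified. The point $\tau/3$ has conductor $3N$, so (6.6) and the table show that $t+27$ is a cube in $H_{3N}$. Hence $3\mid v(1-w^4)$.

Since $v(x^3)\equiv2e\not\equiv0\pmod3$, the numbers $1+w^2$ and $1-w^2$ have different valuations. Their sum is $2$, so both valuations are at least $1$. Thus $w\equiv1\pmod2$ at $v$, so $w^2\equiv1\pmod4$ and $v(1+w^2)=1$. Therefore
$$v(x^3)=2v(1+w^2)-v(1-w^4)\equiv2\pmod3.$$
So $e=1$. As $n$ is a cube in $H_N$ and $\omega\in H_N$, we conclude that $\xi=x/\theta$ lies in $H_N$. $\square$

*Proof of Theorem 6.1 for even $m$.* The six Weierstrass points of $C$ are defined over $K$, and hence so is $J[2]$. The zeros and poles of $\phi$ are Weierstrass points, so they have even order. By (6.7) and (6.11), Lemma 6.2 applies to the point $P$ of Lemma 6.3, with $P_0=(1,0)$. Thus $\operatorname{Tr}_{H/F}[P-P_0]$ has infinite order.

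Over $F$ we have the maps
$$C\to A_m,\ \ (x,y)\mapsto(-\theta^2/x^2,\ my/x^3),\qquad C\to B_m,\ \ (x,y)\mapsto(\theta^4x^2,\ m^2y).$$
They pull the invariant differentials back to nonzero multiples of $dx/y$ and $x\,dx/y$. They therefore induce an isogeny $J\to A_m\times B_m$. They send $P_0$ to $2$-torsion points, and they send $P$ to
$$(-\xi^{-2},\ y\xi^{-3})\in A_m(H_N),\qquad(m^2\xi^2,\ m^2y)\in B_m(H_N).$$
So one of these two points has trace of infinite order under $\mathrm{Gal}(H/F)$. Restriction identifies this group with $\mathrm{Gal}(H_N/K)$, so that trace is defined over $K$. Hence $A_m(K)$ or $B_m(K)$ is infinite. $\square$

**Example 6.4.** For $m=4$ we have $N=3$, $t=-3$, $w^2=-1/3$ and $\xi=1/2$. The two points are $(-4,\pm4\sqrt{-3})$ on $y^2=x^3+16$ and $(4,\pm8\sqrt{-3})$ on $y^2=x^3-256$. The first has order $3$. Here it is the companion that has positive rank, as it must, since the Fermat cubic has rank $0$.

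## 7. Cubic twists of ranks $0$ and $1$

*Proof of Theorem 1.3.* Take $m$ cubefree and keep the notation of §6. Write $L_p=L\otimes\mathbb Q_p$. The descent of §3.2 applies to $A_m$ (with $D=1$, $k=2$) and to $B_m$ (with $D=\pm1$, $k=4$). There are three kinds of prime.

1. If $p\mid3m$, then $L_p$ is a totally ramified cubic field.
2. If $p\nmid6m$, then both Kummer images consist of the unit classes of square norm.
3. If $p=2\nmid m$, then $m$ is a cube in $\mathbb Z_2$. Both curves become $y^2=x^3+1$, and for each of them we may identify $L_2$ with $\mathbb Q_2\times\mathbb Q_2(\omega)$ so that the Kummer map is $(x+1,x+\omega)$.

We first show that $h$ is odd. If it were even, $L$ would have a quadratic extension $L(\sqrt\delta)$ unramified at all places. Then $\delta$ has even valuations and is positive at the real place, so its norm is a square. We check that $\delta$ lies in the Kummer image of $B_m(\mathbb Q_p)$ for every $p$.

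In case 1, the nontrivial unramified class of $L_p$ is represented by a nonsquare of $\mathbb Q_p$, whose norm is a nonsquare. So $\delta$ is locally trivial. In case 2, $\delta$ is a unit class of square norm.

In case 3 there are four unramified classes. The class $(5,1)$ has nonsquare norm, so at most one nontrivial unramified class has square norm. The point $(4,\sqrt{65})$ has Kummer class $(5,\omega(1+4\omega^2))$. This is nontrivial, and it is unramified because $\omega$ is a square and units congruent to $1$ modulo $4$ are unramified. So $\delta$ is again in the Kummer image.

Thus $\delta$ is a nonzero element of $\mathrm{Sel}_2(B_m)$, a contradiction. So $h$ is odd. Since $\mathrm{Sel}_2(B_m)=0$, the group $B_m(\mathbb Q)$ is finite, and Theorem 6.1 shows that $A_m(\mathbb Q)$ has positive rank.

For the upper bound, we check that the Kummer class $\delta$ of a point of $A_m(\mathbb Q)$ has even valuation everywhere. In case 1 its valuation is $v_p(N\delta)$, and in case 2 it is a unit class. In case 3, the valuation of $x+\omega$ is $\min(v_2(x),0)$, which is even; the valuation of $x+1$ is then even because the norm is a square.

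As $h$ is odd, $\delta$ is a unit times a square, and as its norm is positive, it is $1$ or $\varepsilon$ modulo squares. So $A_m(\mathbb Q)/2A_m(\mathbb Q)$ has order at most $2$, and the rank is exactly $1$. $\square$

*Proof of Theorem 1.1, with (1.1) and (1.2).* By symmetry it suffices to treat $n>0$. The curve $x^3+y^3=nz^3$ is isomorphic to $y^2=x^3-432n^2$, and so is $3$-isogenous to $A_{4n}$. Its only rational point with $z=0$ is the origin. Its rational torsion is trivial unless $n$ is a cube or twice a cube [Si, Exercise 10.19]. Outside this set of density zero, $n$ is therefore a sum of two rational cubes exactly when $A_{4n}$ has positive rank.

Theorem 1.2 with $D=1$, $k=2$ and $\Sigma=4\mathbb Z_{>0}$ gives (1.2).

Next, $m=4n$ is admissible exactly when $v_2(n)\not\equiv2\pmod3$ and $4n$ is not a cube in $\mathbb Q_3$. The first condition has density $6/7$. A nonzero $3$-adic integer is a cube exactly when its valuation is divisible by $3$ and its unit part is $\pm1\bmod9$. So the second condition has density $1-\frac9{13}\cdot\frac13=\frac{10}{13}$.

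Apply Theorem 1.2 with $k=4$ to the admissible multiples of $4$, taking $D=1$ for those with $v_2(m)\equiv0\pmod 3$ and $D=-1$ for those with $v_2(m)\equiv2\pmod3$. The $n$ for which $4n$ is admissible and $\mathrm{Sel}_2(B_{4n})=0$ then have lower density at least
$$\frac16\cdot\frac67\cdot\frac{10}{13}=\frac{10}{91}.$$
For each of them, $A_{4n}$ has rank $1$ by Theorem 1.3. This proves (1.1). $\square$

*Proof of Theorem 1.4.* We have $A_{4n^2}:y^2=x^3+(2n)^4$, and its companion is isomorphic to $y^2=x^3\pm(2n)^2$. The same argument applies, with $2n$ as the parameter in Theorem 1.2 and the two values of $k$ interchanged. The integer $4n^2$ is admissible exactly when $v_2(n)\not\equiv1\pmod3$ and $2n$ is not a cube in $\mathbb Q_3$. The first constant is therefore $\frac16\cdot\frac57\cdot\frac{10}{13}=\frac{25}{273}$. $\square$
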